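\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}

\begin{document}

\begin{center}
{\bf SMALL BALLS ON THE FREE CHAOS:}\\
{\bf A SHARP CARBERY--WRIGHT INEQUALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We prove a free version of the
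Carbery--Wright inequality. If $F$ is a sum of multiple Wigner integrals of
order at most $q$ with unit norm, then the law of $|F|$ gives mass at most
$C\eps^{1/q}$ to $[0,\eps]$. The exponent is optimal, and the constant depends
neither on the kernels nor on $q$. The same method determines the optimal
H\"older exponent for the law of a polynomial of degree $q$ in non--commuting
variables: it is $2/(3q)$ under finite free Fisher information, and $1/q$ for
Lipschitz conjugate variables. The exponents known so far, due to Banna and Mai
(2020), are exponentially small in $q$. We also show that the inequality holds
at all scales for free Poisson integrals and for free homogeneous sums with
small influences, although its classical counterpart is false in both cases. As
an application, convergence in $\ast$--moments on the Wigner chaos to a
non--scalar limit implies convergence of Brown measures.}

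\section{Introduction}

Let $W$ be a classical Brownian motion, and let $S$ be a free Brownian motion on
a tracial $W^*$--probability space $(\A,\varphi)$. We write $I_k^W$ and $I_k^S$
for the associated multiple Wiener and Wigner integrals. This paper is about the
size of the {\it small ball function}
\[
\Q(Y,\eps)=\varphi\big(\one_{[0,\eps]}(|Y|)\big),\qquad Y\in\A,\quad \eps>0,
\]
when $Y$ is a finite sum of multiple integrals, or a polynomial. If $Y$ is
self--adjoint, then $\Q(Y-a,\eps)$ is the mass that the law of $Y$ gives to
$[a-\eps,a+\eps]$.

\medskip

\noindent The next statement recalls the classical estimate, followed by the
best general estimate that we know of in the free setting. Definitions are
collected in Section \ref{s:pre}.

\begin{theorem}[See \cite{CW} and \cite{BM}]\label{t:old} Fix $q\geq1$.
\begin{itemize}
\item[\rm (A)] There is an absolute constant $C$ such that every non--zero
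$F=\sum_{k=0}^qI_k^W(f_k)$ satisfies
$\mathbb{P}(|F|\leq\eps)\leq Cq\,(\eps/\|F\|_2)^{1/q}$.
\item[\rm (B)] Let $X=(X_1,\ldots,X_n)$ be self--adjoint elements of $\A$, and
let $P$ be a self--adjoint polynomial of degree $q$. The distribution function of
$P(X)$ is H\"older continuous with exponent $\frac{2}{3(2^q-1)}$ if $X$ has
finite free Fisher information, and with exponent $\frac1{2^q-1}$ if $X$ has
Lipschitz conjugate variables.
\end{itemize}
\end{theorem}

\noindent Part (A) is the Carbery--Wright inequality. Since its constant does not
depend on the number of Gaussian variables, it is a basic tool for limit theorems
and invariance principles (see e.g.\ \cite{MOO}). On the free side, Nourdin and
Peccati \cite[Remark 1.6]{NP} raised the problem of the regularity of Wigner
integrals, and Mai \cite{Mai} proved that their laws have no atoms. For
polynomials, atoms were excluded in \cite{SS,MSW,CS}, and power bounds go back to
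\cite{SS,CS}. The exponents in Part (B) were shown in \cite{BM} to be optimal for
$q=1$. To our knowledge, the optimal exponents have not been determined for
higher degrees, and no uniform small ball estimate is available on the Wigner
chaos.

\medskip

\noindent This leads to the following question: {\it is there a free
Carbery--Wright inequality, and what are the true exponents in Part {\rm (B)}?}
Our first two results answer it.

\begin{theorem}[Free Carbery--Wright inequality]\label{t:wigner}
Let $q\geq1$ and $F=\sum_{k=0}^qI_k^S(f_k)$, where $f_k\in L^2(\R_+^k)$ are
arbitrary complex kernels. For every $\eps>0$:
\begin{itemize}
\item[\rm (A)] if $f_q\neq0$, then $\Q(F,\eps)\leq 4\,(\eps/\|f_q\|_2)^{1/q}$;
\item[\rm (B)] if $F\neq0$, then
$\Q(F,\eps)\leq 75\,(\eps/\|F\|_\infty)^{1/q}\leq 75\,(\eps/\|F\|_2)^{1/q}$.
\end{itemize}
The exponent $1/q$ cannot be increased.
\end{theorem}

\noindent These constants do not grow with $q$. In Theorem \ref{t:old}--(A), by
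contrast, the $q$th power of a Gaussian variable forces a factor of order at
least $\sqrt q$.

\begin{theorem}[Optimal H\"older exponents]\label{t:poly}
Let $X=(X_1,\ldots,X_n)$ be self--adjoint elements of $\A$, let $P$ be a
polynomial of degree $q\geq1$, and let $a\neq0$ be the coefficient of one of its
monomials of degree $q$.
\begin{itemize}
\item[\rm (A)] If the free Fisher information $\Phi^*(X)$ is finite, then
\[
\Q(P(X),\eps)\leq17\,\Phi^*(X)^{1/3}\,(\eps/|a|)^{2/(3q)},\qquad\eps>0.
\]
\item[\rm (B)] If $X$ has Lipschitz conjugate variables, then
$\Q(P(X),\eps)\leq C_X(\eps/|a|)^{1/q}$, where $C_X$ depends only on $X$.
\end{itemize}
Consequently, Theorem \ref{t:old}--{\rm (B)} holds with the exponents $2/(3q)$
and $1/q$. Both are optimal for every $q$.
\end{theorem}

\noindent Part (B) applies for instance to all finite deformed Gaussian families
of Bo\.zejko and Speicher with parameter in $(-1,1)$, for which the exponent
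$1/(2^q-1)$ was obtained in \cite{MS}.

\medskip

\noindent Our third result deals with noises that may have atoms. Given a measure
space $(Z,\mu)$ and $f\in L^2(Z^q)$, let $m_i^f(z)$ be the integral of $|f|^2$
over all variables except the $i$th one, which is set equal to $z$. We measure
the influence of individual points by
\begin{equation}\label{e:m}
\m(f)=\sum_{i=1}^q\|m_i^f\|_{L^2(Z)}\qquad(\m(f)=0\text{ if }q=0).
\end{equation}

\begin{theorem}\label{t:poisson} Fix $q\geq1$. In both parts below, assume that
$f_q\neq0$.
\begin{itemize}
\item[\rm (A)] Let $\hat N$ be a centered free Poisson measure on $\R^d$ with
Lebesgue control, and let $F=\sum_{k=0}^qI_k^{\hat N}(f_k)$, with bounded kernels
of bounded support. If $\m(f_q)\leq32^{-q}\|f_q\|_2^2$, then
\[
\Q(F,\eps)\leq32\,(\eps/\|f_q\|_2)^{1/q}\quad\text{for every }\eps>0.
\]
\item[\rm (B)] Let $x_1,\ldots,x_n$ be free, self--adjoint and centered, with
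unit variance and $\|x_i\|_\infty\leq K$. Let
$F=\sum_{k=0}^q\sum_{i_1,\ldots,i_k}f_k(i_1,\ldots,i_k)x_{i_1}\cdots x_{i_k}$,
where each $f_k$ vanishes when two consecutive indices coincide. If
$\m(f_q)\leq(6000\,qK^4)^{-q}\|f_q\|_2^2$, then
\[
\Q(F,\eps)\leq24K\,(\eps/\|f_q\|_2)^{1/q}\quad\text{for every }\eps>0.
\]
\end{itemize}
\end{theorem}

\noindent Neither statement transfers to classical probability. A polynomial in
independent signs has an atomic law, so that the estimates of \cite{MOO,MNV} need
an additive error term. For classical Poisson integrals, even an error term
vanishing with $\m(f_q)$ is not enough: see Proposition \ref{p:counter}.

\medskip

\noindent In the Poisson case we rely on the work of Bourguin and Peccati \cite{BP},
who realize $\hat N$ on the Fock space and expand a product of multiple integrals
into arc and star contractions (the Wigner case is due to Biane and Speicher
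\cite{BS}). They use this expansion to compute fourth moments. We use it to
compute a commutator, and proceed in three steps.

\begin{itemize}
\item[--] In the commutator of a multiple integral with a right creation
operator, all contractions cancel except one arc and one star contraction. This
produces integrals of lower order, which we call {\it slices}. Such commutators
appear in Voiculescu's dual systems \cite{V}. The idea of lowering the degree in
order to exclude zero divisors is that of \cite{MSW,CS,Mai}, and is related to
earlier work of Linnell \cite{L}.
\item[--] We measure the smallness of an operator by a geometric mean of its
singular values over a window of quantiles. Passing to slices changes this
quantity by a fixed factor, and the window does not move. This is the main new
step. The reduction in \cite{BM} takes a square root at each stage, which is the
source of the term $2^q$.
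\item[--] In the Poisson case, the surviving star contraction multiplies the
leading kernel by a function on $Z$. The spectral gap of the free Poisson law
prevents this function from being small outside a set of measure at most $4$.
\end{itemize}

\noindent Section \ref{s:pre} fixes the notation and states the results that we
quote. Slices are introduced in Section \ref{s:slices}, and the three theorems
are proved in Section \ref{s:main}. Section \ref{s:appl} contains applications
and the classical counterexample. The proofs of two slicing formulae are
postponed to Section \ref{s:proofs}.

\section{Tools from free probability}\label{s:pre}

\noindent{\bf Probability spaces.} Throughout, $\A$ is a von Neumann algebra and
$\varphi$ is a faithful normal tracial state. We write $\|Y\|_\infty$ for the
operator norm and $\|Y\|_r=\varphi(|Y|^r)^{1/r}$. The algebra $\A$ acts by left
multiplication on $L^2(\varphi)$, whose inner product is
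$\langle y,y'\rangle=\varphi(y'^*y)$. A {\it density} is a positive $\zeta\in\A$
with $\varphi(\zeta)=1$. It satisfies $|\varphi(\zeta Y)|\leq\|Y\|_\infty$. In
each of the models below, we take $\A$ to be generated by the variables under
consideration.

\medskip

\noindent{\bf Singular values.} For $0<t\leq1$ and $0\leq u<1$, set
\[
\sigma_Y(t)=\inf\{\eps>0:\Q(Y,\eps)\geq t\},\qquad s_u(Y)=\sigma_Y(1-u).
\]
The $s_u(Y)$ are the generalized singular values of $Y$, and
$\int_0^1s_u(Y)^rdu=\|Y\|_r^r$. We need two facts from Fack and Kosaki
\cite[Section 2 and Theorem 4.2]{FK}:
\begin{gather}
\sigma_Y(t)=\inf\{\|Ye\|_\infty: e\text{ is a projection},\ \varphi(e)\geq t\},
\label{e:minmax}\\
\int_0^a\log s_u(YY')\,du\leq\int_0^a\log s_u(Y)\,du+\int_0^a\log s_u(Y')\,du,
\qquad 0<a<1.\label{e:horn}
\end{gather}

\medskip

\noindent{\bf Multiple integrals.} Let $Z$ be $\R_+$ or $\R^d$, with Lebesgue
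measure $\mu$. We write $I_k$ for either $I_k^S$ or $I_k^{\hat N}$, and set
$\delta=0$ in the first case and $\delta=1$ in the second. A kernel is {\it
admissible} if it is square--integrable (for $\delta=0$), or bounded with bounded
support (for $\delta=1$). The following facts are taken from \cite{BS} and
\cite[Section 3]{BP}. The map $(f_k)\mapsto\sum_kI_k(f_k)$ is unitary from the
Fock space $\bigoplus_{k\geq0}L^2(Z^k)$ onto $L^2(\varphi)$. Integrals of
admissible kernels belong to $\A$, and
\begin{equation}\label{e:haag}
\|I_k^S(f)\|_\infty\leq(k+1)\|f\|_2.
\end{equation}
For $v=(v_1,\ldots,v_l)$, put $\check v=(v_l,\ldots,v_1)$. The arc and star
contractions are
\begin{align*}
f\cont{l}g\,(u,u')&=\int_{Z^l}f(u,v)\,g(\check v,u')\,dv,\\
f\star_l^{l-1}g\,(u,z,u')&=\int_{Z^{l-1}}f(u,z,v)\,g(\check v,z,u')\,dv,
\qquad z\in Z.
\end{align*}
For admissible kernels, one has the {\it product formula}
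\begin{equation}\label{e:prod}
I_k(f)I_m(g)=\sum_{l=0}^{k\wedge m}I_{k+m-2l}(f\cont{l}g)
+\delta\sum_{l=1}^{k\wedge m}I_{k+m-2l+1}(f\star_l^{l-1}g).
\end{equation}
If $f$ is real and fully symmetric of order $q$, then
$\m(f)=q\|f\star_q^{q-1}f\|_2$. For such kernels, the assumption of Theorem
\ref{t:poisson}--(A) therefore involves a single star contraction. Finally, for a
bounded Borel set $A$, the variable $N(A)=\hat N(A)+\mu(A)$ has the free Poisson
law of rate $\mu(A)$. The form of the support of this law gives
\begin{equation}\label{e:gap}
N(A)\geq\big(\sqrt{\mu(A)}-1\big)^2\qquad\text{if }\mu(A)\geq1.
\end{equation}

\medskip

\noindent{\bf Chaotic sums.} A {\it chaotic sum of order at most $q$} is an
element $F=\sum_{k=0}^qI_k(f_k)$ with admissible kernels. We call $f_q$ its {\it
leading kernel}, even when $f_q=0$. We use the same words for the {\it
homogeneous sums} of Theorem \ref{t:poisson}--(B) (see \cite{DN}). In that case
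$Z=\{1,\ldots,n\}$ carries the counting measure, and the admissible kernels are
those vanishing when two consecutive indices coincide. We fix a real orthonormal
basis $(e_j)$ of $L^2(Z)$ made of bounded functions with bounded support. For
finite $Z$, we take $e_j=\one_{\{j\}}$.

\medskip

\noindent{\bf Conjugate variables.} The derivative $\partial_i$ sends a monomial
to the sum of $P_1\otimes P_2$ over all its factorizations $P_1x_iP_2$. The tuple
$X$ has {\it conjugate variables} $\xi_i\in L^2(\varphi)$ if
$\varphi(\xi_iP(X))=(\varphi\otimes\varphi)(\partial_iP(X))$ for all $i$ and $P$.
Then $\Phi^*(X)=\sum_i\|\xi_i\|_2^2$, and otherwise $\Phi^*(X)=\infty$ \cite{V}.
The conjugate variables are {\it Lipschitz} if each $\xi_i$ lies in the domain of
the closure $\bar\partial_i$, and $\bar\partial_i\xi_i$ is bounded.

For a density $\zeta$, let $P_{\zeta,i}$ be the polynomial obtained from
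$\partial_iP$ by replacing each $P_1\otimes P_2$ with
$\varphi(\zeta P_1(X))P_2$. Put $Y=P(X)$. If $\Phi^*(X)<\infty$, then for every
$y\in\A$
\begin{equation}\label{e:msw}
|\varphi(P_{\zeta,i}(X)y)|\leq4\,\Phi^*(X)^{1/2}
\big(\|\zeta\|_\infty\|Yy\|_2+\|Y^*\zeta\|_2\|y\|_\infty\big).
\end{equation}
In the Lipschitz case, there is also a constant $\Lambda_X$, depending only on
$X$, such that
\begin{equation}\label{e:lip}
|\varphi(P_{\zeta,i}(X)y)|\leq\Lambda_X
\big(\|\zeta\|_2\|Yy\|_2+\|Y^*\zeta\|_2\|y\|_2\big).
\end{equation}
The first bound is contained in \cite[Proposition 3.7]{MSW}. Both are stated in
\cite[Section 3.1]{BM}, and both rest on estimates of Dabrowski.

\section{The slices of a chaotic sum}\label{s:slices}

\subsection{Slices and commutators}

\begin{definition}\label{d:slice}
Let $Y\in\A$, let $\zeta$ be a density and let $\Lambda>0$. A finite or infinite
sequence $(Y_j)\subset\A$ is a {\it $\Lambda$--family of slices of $Y$ along
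$\zeta$} if
\[
\Big|\sum_j\varphi(Y_jy_j)\Big|\leq\Lambda\Big\{\|\zeta\|_2
\Big(\sum_j\|Yy_j\|_2^2\Big)^{1/2}
+\|Y^*\zeta\|_2\Big(\sum_j\|y_j\|_2^2\Big)^{1/2}\Big\}
\]
for every finitely supported sequence $(y_j)\subset\A$.
\end{definition}

\begin{lemma}\label{l:comm}
Let $R_j$ be operators on $L^2(\varphi)$ such that
$\|\sum_jR_jy_j\|_2^2\leq\Lambda^2\sum_j\|y_j\|_2^2$ for all finite sums. Assume
that the elements $Y_j\in\A$ satisfy
$\langle[Y,R_j]y,\zeta\rangle=\varphi(Y_jy)$ for all $y$ in a total subset of
$L^2(\varphi)$. Then $(Y_j)$ is a $\Lambda$--family of slices of $Y$ along
$\zeta$.
\end{lemma}
\noindent{\bf Proof.} The assumed identity extends to every $y$ by continuity.
Hence
\[
\sum_j\varphi(Y_jy_j)=\Big\langle\sum_jR_jy_j,\,Y^*\zeta\Big\rangle
-\Big\langle\sum_jR_jYy_j,\,\zeta\Big\rangle,
\]
and we conclude by Cauchy--Schwarz.\qed

\subsection{Statements}

\begin{theorem}[Slicing formula for multiple integrals]\label{t:slice}
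Let $F=\sum_{k=0}^qI_k(f_k)$, $q\geq1$, be a Wigner or free Poisson chaotic sum.
Let $\zeta=\sum_{l\geq0}I_l(\zeta_l)$ be a density, so that $\zeta_0=1$. For
$1\leq k\leq q$, $z\in Z$ and $v\in Z^{k-1}$, set
\begin{equation}\label{e:G}
G_k(z,v)=\sum_{l=0}^{q-k}\int_{Z^l}f_{k+l}(u,z,v)
\Big(\overline{\zeta_l(u)}+\delta\,\overline{\zeta_{l+1}(u,z)}\Big)du.
\end{equation}
Let $w:Z\to[-\Lambda,\Lambda]$ be measurable. Then the elements
\[
F_j=\sum_{k=1}^qI_{k-1}\big((we_j)\cont{1}G_k\big),\qquad j\geq1,
\]
are chaotic sums of order at most $q-1$, and form a $\Lambda$--family of slices
of $F$ along $\zeta$.
\end{theorem}

\noindent In the Wigner case $G_q=f_q$, whatever the density. In the other two
models the leading kernel is perturbed, and the following notion describes by how
much.

\begin{definition}\label{d:stable}
A model is {\it $(\Lambda,b)$--stable up to order $q$} if the following holds for
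every $1\leq k\leq q$, every chaotic sum $F$ of order at most $k$ with leading
kernel $f$, and every density $\zeta$. There is a kernel
$\tilde f\in L^2(Z^k)$ with
\[
\|\tilde f-f\|_2^2\leq b\,\m(f),\qquad\m(\tilde f)\leq b\,\m(f),
\]
and there is a $\Lambda$--family of slices of $F$ along $\zeta$, made of chaotic
sums of order at most $k-1$ with leading kernels $e_j\cont{1}\tilde f$.
\end{definition}

\begin{corollary}\label{c:stable}
The free Poisson model is $(4,2)$--stable up to any order.
\end{corollary}
\noindent{\bf Proof.} The function $\psi=1+\zeta_1$ is real, because $\zeta$ is
self--adjoint. By \eqref{e:G}, the kernel of top order is
$G_k(z,v)=\psi(z)f(z,v)$. Let $A=\{\psi<1/4\}$. If $A'\subset A$ is bounded and
$\mu(A')\geq1$, then \eqref{e:gap} gives
\[
\big(\sqrt{\mu(A')}-1\big)^2\leq\varphi(\zeta N(A'))=\int_{A'}\psi\,d\mu
\leq\frac{\mu(A')}4,
\]
so that $\mu(A')\leq4$. Therefore $\mu(A)\leq4$. Apply Theorem \ref{t:slice} with
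$w=1/\psi$ outside $A$ and $w=0$ on $A$. We obtain $\Lambda=4$ and
$\tilde f(z,v)=\one_{A^c}(z)f(z,v)$. Then $\m(\tilde f)\leq\m(f)$, and
$\|\tilde f-f\|_2^2=\int_Am_1^f\,d\mu\leq2\|m_1^f\|_{L^2(Z)}$.\qed

\begin{theorem}[Slicing of homogeneous sums]\label{t:sums}
The model of Theorem \ref{t:poisson}--{\rm (B)} is $(3K,\,326\,qK^4)$--stable up
to order $q$.
\end{theorem}

\noindent Theorems \ref{t:slice} and \ref{t:sums} are proved in Section
\ref{s:proofs}.

\section{Small ball estimates}\label{s:main}

\subsection{A mean of singular values}

Fix $0<t\leq1$. For $Y\in\A$, define
\[
D_t(Y)=\exp\Big(\frac2t\int_{t/2}^t\log\sigma_Y(u)\,du\Big),
\]
with $\exp(-\infty)=0$. One has $D_t(c1)=|c|$ for scalars, and
$D_t(Y)\leq\sigma_Y(t)$. In particular,
\begin{equation}\label{e:conv}
t=\Q(Y,\eps)>0\quad\Longrightarrow\quad D_t(Y)\leq\eps.
\end{equation}
Our theorems will thus follow from lower bounds on $D_t$.

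Let $B\in\A$ be positive and invertible. A {\it bottom projection} of $B$ is a
projection $p$ such that
\[
\varphi(p)=t,\qquad\one_{[0,\sigma_B(t))}(B)\leq p\leq\one_{[0,\sigma_B(t)]}(B).
\]
Such a projection commutes with $B$. It exists whenever $\A$ has no minimal
projections.

\begin{lemma}\label{l:compare}
If $p$ is a bottom projection of $B$, then, for every $Y'\in\A$ and $r\in\{1,2\}$,
\begin{equation}\label{e:compare}
D_t(Y')\leq(2/t)^{1/r}\,\|Y'B^{-1}p\|_r\,D_t(B).
\end{equation}
Whether or not such a projection exists,
$D_t(Y')^2\leq(2/t)\|Y'B^{-1}\|_2^2\,D_t(B)^2$.
\end{lemma}
\noindent{\bf Proof.} Fix $0<u<t$, and let $e$ be the spectral projection of
$|Y'p|$ for the interval $[0,s_u(Y'p)]$. Then $\varphi(e)\geq1-u$ and $e\geq1-p$.
So $pe=e-(1-p)$ is a projection of trace at least $t-u$, and
$\|Y'pe\|_\infty\leq s_u(Y'p)$. By \eqref{e:minmax},
\[
\sigma_{Y'}(t-u)\leq s_u(Y'p).
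\]
Next, $\varphi(\one_{(\lambda,\infty)}(Bp))=(t-\Q(B,\lambda))_+$ for every
$\lambda>0$, and consequently $s_u(Bp)=\sigma_B(t-u)$. Now apply \eqref{e:horn},
with $a=t/2$, to the product $Y'p=(Y'B^{-1}p)(Bp)$. This gives
\[
D_t(Y')\leq\exp\Big(\frac2t\int_0^{t/2}\log s_u(Y'B^{-1}p)\,du\Big)\,D_t(B),
\]
and \eqref{e:compare} follows from Jensen's inequality. For the last assertion,
embed $\A$ into $\A\,\bar\otimes\,L^\infty[0,1]$. This changes neither the norms
nor $D_t$, and provides a bottom projection.\qed

\medskip

\noindent We now choose the density. Given $Y\in\A$ and $\rho>\sigma_Y(t/2)$, set
\begin{equation}\label{e:choice}
B_\rho=(Y^*Y+\rho^2)^{1/2},\qquad
\gamma=\varphi\big(\rho^2(YY^*+\rho^2)^{-1}\big),\qquad
\zeta_\rho=\gamma^{-1}\rho^2(YY^*+\rho^2)^{-1}.
\end{equation}
The operators $YY^*$ and $Y^*Y$ have the same law, and $\Q(Y,\rho)\geq t/2$.
Hence $\gamma\geq t/4$. It follows that the density $\zeta_\rho$ satisfies
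\begin{equation}\label{e:zeta}
\|\zeta_\rho\|_\infty\leq\frac4t,\qquad
\|\zeta_\rho\|_2^2+\frac{\|Y^*\zeta_\rho\|_2^2}{\rho^2}
=\frac{\varphi\big(\zeta_\rho(YY^*+\rho^2)\zeta_\rho\big)}{\rho^2}
=\frac1\gamma\leq\frac4t.
\end{equation}
Moreover, $\sigma_{B_\rho}(u)^2=\sigma_Y(u)^2+\rho^2$, and
$\sigma_Y(t/2)\leq\sigma_Y(u)$ for $u\geq t/2$. By monotone convergence,
\begin{equation}\label{e:limit}
\lim_{\rho\downarrow\sigma_Y(t/2)}D_t(B_\rho)\leq\sqrt2\,D_t(Y).
\end{equation}

\noindent The next statement is the inductive step. Here and below, $(\omega_j)$
are classical independent symmetric signs, and $\E$ is the expectation with
respect to them.

\begin{prop}\label{p:key}
Let $Y\in\A$, $\Lambda>0$ and $L\geq0$. Assume that, along every density, $Y$ has
a $\Lambda$--family of slices $(Y_j)$ such that
\[
\sup_J\,\E\Big[D_t\Big(\sum_{j\leq J}\omega_jY_j\Big)^2\Big]\geq L^2.
\]
Then $D_t(Y)\geq tL/(4\Lambda)$.
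\end{prop}
\noindent{\bf Proof.} Fix $\rho>\sigma_Y(t/2)$, write $B=B_\rho$, and take the
slices along $\z_{}\!\!\zeta_\rho$. Note that
$\|By\|_2^2=\|Yy\|_2^2+\rho^2\|y\|_2^2$. Definition \ref{d:slice},
Cauchy--Schwarz in $\R^2$ and \eqref{e:zeta} therefore give
\[
\Big|\sum_{j\leq J}\varphi(Y_jy_j)\Big|\leq\frac{2\Lambda}{\sqrt t}
\Big(\sum_{j\leq J}\|By_j\|_2^2\Big)^{1/2}.
\]
Choose $y_j=B^{-2}Y_j^*$. Then $\varphi(Y_jy_j)=\|By_j\|_2^2=\|Y_jB^{-1}\|_2^2$,
and we find
\[
\E\Big\|\sum_{j\leq J}\omega_jY_jB^{-1}\Big\|_2^2
=\sum_{j\leq J}\|Y_jB^{-1}\|_2^2\leq\frac{4\Lambda^2}t.
\]
By Lemma \ref{l:compare}, $L^2\leq8\Lambda^2t^{-2}D_t(B_\rho)^2$. Letting $\rho$
decrease and using \eqref{e:limit}, we get
$L^2\leq16\Lambda^2t^{-2}D_t(Y)^2$.\qed

\subsection{The Wigner chaos}

\noindent{\bf Proof of Theorem \ref{t:wigner}.} We use Theorem \ref{t:slice} with
$\delta=0$ and $w=1$, so that $\Lambda=1$.

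\medskip

\noindent{\it Part {\rm (A)}.} We prove by induction on $q\geq0$ that
\begin{equation}\label{e:A}
D_t(F)\geq(t/4)^q\|f_q\|_2.
\end{equation}
For $q=0$ this is an equality. For $q\geq1$, the slices along any density have
leading kernels $e_j\cont{1}f_q$. By the induction hypothesis and Parseval's
identity,
\[
\E\Big[D_t\Big(\sum_{j\leq J}\omega_jF_j\Big)^2\Big]
\geq(t/4)^{2q-2}\sum_{j\leq J}\|e_j\cont{1}f_q\|_2^2
\ \xrightarrow[J\to\infty]{}\ (t/4)^{2q-2}\|f_q\|_2^2.
\]
Proposition \ref{p:key} gives \eqref{e:A}, and \eqref{e:conv} gives Part (A).

\medskip

\noindent{\it Part {\rm (B)}.} Define a Hilbertian norm by
$[F]^2=\sum_k36^k\|f_k\|_2^2$, and put $F^\circ=F-f_0$. Since
$\sum_{l\geq1}(l+1)6^{-l}=11/25$, the bound \eqref{e:haag} yields
\begin{equation}\label{e:op}
\|F^\circ\|_\infty\leq\tfrac{11}{25}[F^\circ],\qquad
\|F\|_\infty\leq|f_0|+\tfrac{11}{25}[F^\circ]\leq\tfrac{11}{10}[F].
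\end{equation}
We claim that $D_t(F)\geq(t/68)^q[F]$, and argue again by induction, the case
$q=0$ being an equality. Let $q\geq1$. If $|f_0|\geq[F^\circ]$, then \eqref{e:op}
gives $|F|\geq|f_0|/2\geq[F]/(2\sqrt2)$, and the claim holds.

Otherwise $[F^\circ]\geq[F]/\sqrt2$. For any density $\zeta$ and any
$g\in L^2(Z^l)$ we have $|\varphi(\zeta I_l(g))|\leq(l+1)\|g\|_2$, so that
$\|\zeta_l\|_2\leq l+1$. By \eqref{e:G},
$\|G_k-f_k\|_2\leq\sum_{l=1}^{q-k}(l+1)\|f_{k+l}\|_2$. Minkowski's inequality
then gives
\[
\Big(\sum_{k=1}^q36^k\|G_k-f_k\|_2^2\Big)^{1/2}
\leq\sum_{l\geq1}(l+1)6^{-l}\,[F^\circ]\leq\tfrac12[F^\circ].
\]
Using Parseval's identity, we deduce that
\[
\sum_j[F_j]^2=\frac1{36}\sum_{k=1}^q36^k\|G_k\|_2^2
\geq\frac{[F^\circ]^2}{144}\geq\frac{[F]^2}{288}.
\]
By the induction hypothesis, Proposition \ref{p:key} applies with
$L=(t/68)^{q-1}[F]/(12\sqrt2)$. As $48\sqrt2<68$, the claim follows. Combining it
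with \eqref{e:op}, we obtain, for $q\geq1$,
\begin{equation}\label{e:B}
D_t(F)\geq(t/75)^q\|F\|_\infty,
\end{equation}
and \eqref{e:conv} gives Part (B).

\medskip

\noindent{\it Optimality.} By \eqref{e:prod}, $S_1^q$ is a chaotic sum of order
at most $q$ whose leading kernel has norm one. The semicircular density equals
$1/\pi$ at the origin, so $\Q(S_1^q,\eps)\sim(2/\pi)\eps^{1/q}$ as
$\eps\to0$.\qed

\subsection{Polynomials}

\noindent{\bf Proof of Theorem \ref{t:poly}.} Let $a$ be the coefficient of
$x_{i_1}\cdots x_{i_q}$ in $P$. Since $\varphi(\zeta)=1$, the polynomial
$P_{\zeta,i_1}$ has degree $q-1$ for every density $\zeta$, and its coefficient
of $x_{i_2}\cdots x_{i_q}$ is again $a$.

\medskip

\noindent{\it Part {\rm (A)}.} Write $\Phi=\Phi^*(X)$ and $Y=P(X)$. The law of
$X_1$ has no atoms \cite{MSW}, so $\A$ has no minimal projections. Fix
$\rho>\sigma_Y(t/2)$, let $p$ be a bottom projection of $B_\rho$, and put
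$Y'=P_{\zeta_\rho,i_1}(X)$. If $\|y'\|_\infty\leq1$, then $y=B_\rho^{-1}py'$
satisfies $\|Yy\|_2\leq\sqrt t$ and $\|y\|_\infty\leq1/\rho$. Insert $y$ into
\eqref{e:msw}, use \eqref{e:zeta}, and take the supremum over $y'$. This gives
\[
\|Y'B_\rho^{-1}p\|_1\leq4\sqrt\Phi\,\Big(\frac4{\sqrt t}+\frac2{\sqrt t}\Big)
=24\sqrt{\Phi/t}.
\]
By \eqref{e:compare} with $r=1$, we get
$D_t(Y')\leq48\sqrt\Phi\,t^{-3/2}D_t(B_\rho)$. An induction on the degree, using
\eqref{e:limit} at each step, now shows that
\[
D_t(P(X))\geq\Big(\frac{t^{3/2}}{68\sqrt\Phi}\Big)^q|a|.
\]
Part (A) follows from \eqref{e:conv}, because $68^{2/3}<17$.

\medskip

\noindent{\it Part {\rm (B)}.} By \eqref{e:lip}, the single element
$P_{\zeta,i_1}(X)$ is a $\Lambda_X$--family of slices of $P(X)$ along $\zeta$.
Proposition \ref{p:key} and an induction give
$D_t(P(X))\geq(t/(4\Lambda_X))^q|a|$. So one can take $C_X=4\Lambda_X$.

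\medskip

\noindent{\it H\"older continuity and optimality.} Subtracting a constant from
$P$ does not change $a$, which proves the assertion on distribution functions. A
semicircular variable has a Lipschitz conjugate variable, and its $q$th power
shows that $1/q$ is optimal. For Part (A) we use the example given in \cite{BM}
for $q=1$. Let $X_1$ have density $(1-\beta)x^{-\beta}$ on $(0,1)$, with
$0<\beta<1/3$. This density is in $L^3$, so $\Phi^*(X_1)<\infty$ by
\cite[Proposition 3.5]{V}. Moreover $\Q(X_1^q,\eps)=\eps^{(1-\beta)/q}$ for
$\eps\leq1$. Letting $\beta\uparrow1/3$ excludes every exponent larger than
$2/(3q)$.\qed

\subsection{Free Poisson integrals and homogeneous sums}

\begin{prop}\label{p:stable}
Consider a model that is $(\Lambda,b)$--stable up to order $q$, with $b\geq1$.
Put $\theta=1/(16b)$ and $\kappa=t/(8\Lambda)$. Let $F$ be a chaotic sum of order
at most $k\leq q$, with leading kernel $f$. If $\m(f)\leq\theta^k\|f\|_2^2$, then
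$D_t(F)\geq\kappa^k\|f\|_2$.
\end{prop}
\noindent{\bf Proof.} The case $k=0$ is clear. Let $k\geq1$, and assume the
result for $k-1$. Then every chaotic sum $F'$ of order at most $k-1$, with
leading kernel $g$, satisfies
\begin{equation}\label{e:pen}
D_t(F')^2\geq\kappa^{2k-2}\big(\|g\|_2^2-\theta^{1-k}\m(g)\big).
\end{equation}
Indeed, the induction hypothesis applies whenever the right--hand side is
positive.

We may assume that $\|f\|_2=1$. Fix a density, let $\tilde f$ and $(F_j)$ be as
in Definition \ref{d:stable}, and put $g_j=e_j\cont{1}\tilde f$. Since
$\|\tilde f-f\|_2^2\leq b\theta^k\leq1/16$, we have
$\sum_j\|g_j\|_2^2=\|\tilde f\|_2^2\geq9/16$. We can therefore choose $J$ such
that $g=\sum_{j\leq J}\omega_jg_j$ satisfies $\E\|g\|_2^2\geq1/2$.

For vectors $v_j$ in a Hilbert space, expanding the fourth power shows that
$\E\|\sum\omega_jv_j\|^4\leq3(\sum\|v_j\|^2)^2$. Together with Bessel's
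inequality, this gives, for $1\leq i\leq k-1$ and almost every $z$,
\[
\E\big[m_i^g(z)^2\big]\leq3\Big(\sum_{j\leq J}m_i^{g_j}(z)\Big)^2
\leq3\,m_{i+1}^{\tilde f}(z)^2.
\]
Integrating in $z$, we obtain
$\E\,\m(g)\leq\sqrt3\,\m(\tilde f)\leq2b\theta^k=\theta^{k-1}/8$. Now take
expectations in \eqref{e:pen}, with $F'=\sum_{j\leq J}\omega_jF_j$:
\[
\E\big[D_t(F')^2\big]\geq\kappa^{2k-2}\big(\tfrac12-\tfrac18\big)
\geq\tfrac14\kappa^{2k-2}.
\]
Proposition \ref{p:key} yields $D_t(F)\geq t\kappa^{k-1}/(8\Lambda)=\kappa^k$.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{t:poisson}.} By Proposition \ref{p:stable}
and \eqref{e:conv}, one has $\Q(F,\eps)\leq8\Lambda(\eps/\|f_q\|_2)^{1/q}$ as
soon as $\m(f_q)\leq(16b)^{-q}\|f_q\|_2^2$. It remains to insert the values of
$(\Lambda,b)$ given by Corollary \ref{c:stable} and Theorem \ref{t:sums}.\qed

\begin{remark}
Some assumption on the kernels is needed in Theorem \ref{t:poisson}, since
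$\hat N(A)$ has an atom when $\mu(A)<1$. We have not tried to optimize the
thresholds.
\end{remark}

\section{Applications, and a counterexample}\label{s:appl}

\subsection{Determinants and modes of convergence}

The {\it Fuglede--Kadison determinant} of $Y$ is
$\Delta(Y)=\exp\int_0^1\log\sigma_Y(t)\,dt$. The {\it Brown measure} of $Y$ is
$(2\pi)^{-1}$ times the distributional Laplacian of $z\mapsto\log\Delta(Y-z)$. It
is a probability measure carried by the spectrum of $Y$. In general, neither
object is continuous under convergence in $\ast$--moments (see
\cite[Chapter 11]{MiS}).

\begin{corollary}\label{c:appl}
Let $F,F_1,F_2,\ldots$ be sums of Wigner integrals of order at most $q$, where
$q\geq1$.
\begin{itemize}
\item[\rm (i)] One has
$(75e)^{-q}\|F\|_\infty\leq\Delta(F)\leq\|F\|_\infty$.
\item[\rm (ii)] If $F_n$ converges in $\ast$--moments to a non--scalar element
$Y$ of a tracial $W^*$--probability space, then the Brown measure of $F_n$
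converges weakly to that of $Y$.
\item[\rm (iii)] If $F$ is self--adjoint with unit variance and law $\nu$, then
every probability measure $\nu'$ on $\R$ satisfies
$d_{\rm Kol}(\nu,\nu')\leq76\,W_1(\nu,\nu')^{1/(q+1)}$. Here $d_{\rm Kol}$ and
$W_1$ are the Kolmogorov and Wasserstein distances.
\end{itemize}
\end{corollary}
\noindent{\bf Proof.} By \eqref{e:B}, $\sigma_F(t)\geq(t/75)^q\|F\|_\infty$.
Integrating the logarithm gives (i).

For (ii), note first that $\sup_n\|F_n\|_\infty<\infty$ by \eqref{e:haag}. Since
$Y$ is not a scalar, there is $c>0$ such that
$\|F_n-z\|_\infty\geq\|F_n-\varphi(F_n)\|_2\geq c$ for all $z\in\mathbb{C}$ and
all large $n$. Thus, for a constant $C$,
\[
c\,(t/75)^q\leq\sigma_{F_n-z}(t)\leq C+|z|.
\]
For each $z$, the law of $|F_n-z|$ converges weakly to that of $|Y-z|$, so
$\sigma_{F_n-z}(t)\to\sigma_{Y-z}(t)$ for almost every $t$. By dominated
convergence, $\log\Delta(F_n-z)\to\log\Delta(Y-z)$ pointwise and in
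$L^1_{\rm loc}(\mathbb{C})$. The Brown measures therefore converge as
distributions. Their supports are uniformly bounded, so they converge weakly.

For (iii), approximate the indicator of a half--line from above and from below by
functions with Lipschitz constant $1/h$. Theorem \ref{t:wigner}--(B), applied to
the translates of $F$, gives
$d_{\rm Kol}(\nu,\nu')\leq75h^{1/q}+W_1(\nu,\nu')/h$. Take
$h=W_1(\nu,\nu')^{q/(q+1)}$.\qed

\subsection{No transfer to the classical Poisson chaos}

Let $\eta$ be a classical Poisson measure on $\R^d$ with Lebesgue control, and
let $\hat\eta$ be its compensated version. The following example is a simplified
form of the clique kernels that Bourguin and Peccati \cite[Section 5]{BP} used to
disprove the transfer principle for central limit theorems. Fix $q\geq2$. For
each $n$, choose disjoint bounded Borel sets $A_1,\ldots,A_n$ of measure
$\lambda=n^{-1/q}$, and set $g_n=\sum_{i=1}^n\one_{A_i}^{\otimes q}$.

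\begin{prop}\label{p:counter}
One has $\|g_n\|_2=1$ and $\m(g_n)\to0$. For all large $n$,
\[
\Q\big(I_q^{\hat N}(g_n)-a,\eps\big)\leq32\,\eps^{1/q}\qquad
\text{for all }a\in\R,\ \eps>0.
\]
On the other hand,
$\liminf_n\mathbb{P}(|I_q^{\hat\eta}(g_n)+1|\leq\eps)\geq1/2$ for every $\eps>0$.
\end{prop}
\noindent{\bf Proof.} We have $\|g_n\|_2^2=n\lambda^q=1$ and
$\m(g_n)=q\lambda^{(q-1)/2}$, so Theorem \ref{t:poisson}--(A) applies for large
$n$. The chaos expansion of a falling factorial gives
\[
U_n:=\sum_{i=1}^n\eta(A_i)(\eta(A_i)-1)\cdots(\eta(A_i)-q+1)
=\sum_{k=0}^q\binom qk\lambda^{q-k}
I_k^{\hat\eta}\Big(\sum_{i=1}^n\one_{A_i}^{\otimes k}\Big).
\]
The terms $k=0$ and $k=q$ equal $1$ and $I_q^{\hat\eta}(g_n)$. For $0<k<q$, the
$k$th term is centered with variance $\binom qk^2k!\,\lambda^{q-k}\to0$. Hence
$I_q^{\hat\eta}(g_n)+1-U_n\to0$ in $L^2(\mathbb{P})$. Finally, $U_n$ has mean $1$
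and is a non--negative integer multiple of $q!$, so that
$\mathbb{P}(U_n=0)\geq1-1/q!\geq1/2$.\qed

\section{Proofs of the slicing formulae}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:slice}}

Let $h$ be a bounded function on $Z$ with bounded support. Define the right
creation operator on $L^2(\varphi)$ by $R(h)I_m(g)=I_{m+1}(g\otimes h)$. We
compute $[I_k(f),R(h)]I_m(g)$ for admissible $f$ and $g$, using \eqref{e:prod}.

A contraction of index $l\leq m$ does not involve the last variable of
$g\otimes h$, so that
\[
f\cont{l}(g\otimes h)=(f\cont{l}g)\otimes h,\qquad
f\star_l^{l-1}(g\otimes h)=(f\star_l^{l-1}g)\otimes h.
\]
All these terms cancel in the commutator. The commutator therefore vanishes if
$k\leq m$. If $k=l+m+1$ with $l\geq0$, it equals
$I_l(\alpha)+\delta I_{l+1}(\beta)$, where, for $u\in Z^l$ and $z\in Z$,
\begin{align*}
\beta(u,z)&=f\star_{m+1}^m(g\otimes h)(u,z)
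=h(z)\int_{Z^m}f(u,z,v)g(\check v)\,dv,\\
\alpha(u)&=f\cont{m+1}(g\otimes h)(u)=\int_Z\beta(u,z)\,dz.
\end{align*}
Take the inner product with $\zeta$ and sum over the kernels of $F$. By Fubini's
theorem and \eqref{e:G},
\[
\big\langle[F,R(h)]I_m(g),\zeta\big\rangle
=\int_{Z^m}(h\cont{1}G_{m+1})(v)\,g(\check v)\,dv,
\]
with the convention $G_{m+1}=0$ for $m\geq q$.

The kernels $h\cont{1}G_k$ are admissible. For $\delta=0$, this follows from
Cauchy--Schwarz. For $\delta=1$, choose a constant $C$ and a bounded set $E$ such
that each $f_k$ is bounded by $C$ and supported in $E^k$. Then $h\cont{1}G_k$ is
supported in $E^{k-1}$, and it is bounded by
\[
C\|h\|_\infty\sum_{l=0}^{q-k}\int_{E^{l+1}}
\big(|\zeta_l(u)|+|\zeta_{l+1}(u,z)|\big)\,du\,dz<\infty.
\]
So $F_h=\sum_{k=1}^qI_{k-1}(h\cont{1}G_k)$ is a chaotic sum, and taking the trace
in \eqref{e:prod} shows that
\[
\big\langle[F,R(h)]I_m(g),\zeta\big\rangle=\varphi(F_hI_m(g)).
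\]
The elements $I_m(g)$ form a total subset of $L^2(\varphi)$. Finally, the $e_j$
are orthonormal, and multiplication by $w$ in the last variable has norm at most
$\Lambda$. Thus $\|\sum_jR(we_j)y_j\|_2^2\leq\Lambda^2\sum_j\|y_j\|_2^2$, and
Lemma \ref{l:comm} applies.\qed

\subsection{Proof of Theorem \ref{t:sums}}

\noindent{\it Preparation.} Note that $K\geq1$. Let $\A_i$ be the von Neumann
algebra generated by $x_i$. A {\it word} is a product of centered elements of
these algebras, in which consecutive factors come from different algebras. The
unit is the empty word. Words span a dense subspace of $L^2(\varphi)$. By
freeness, two words are orthogonal unless they use the same sequence of algebras,
and the $L^2$ norm of a word is the product of the $L^2$ norms of its factors.

We first record two bounds of Haagerup type, with their usual proof. Let $\Pi_i$
be the projection onto the closed span of the words beginning in $\A_i$. The
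$\Pi_i$ are mutually orthogonal. Hence, for any operators $T_i$, both
$\sum_i\Pi_iT_i$ and $\sum_iT_i\Pi_i$ have norm at most
$(\sum_i\|T_i\|_\infty^2)^{1/2}$. If $y_i\in\A_i$ is centered, then
$(1-\Pi_i)y_i(1-\Pi_i)=0$, that is, $y_i=\Pi_iy_i(1-\Pi_i)+y_i\Pi_i$. It follows
that
\begin{equation}\label{e:h1}
\Big\|\sum_ia_iy_i\Big\|_\infty\leq2\max_i\|y_i\|_\infty
\Big(\sum_i|a_i|^2\Big)^{1/2}.
\end{equation}
The same decomposition gives $\Pi_ix_j=\Pi_ix_j\Pi_j$ for $i\neq j$. So, if
$a_{ii}=0$ for every $i$,
\[
\sum_{i,j}a_{ij}x_ix_j=\sum_i\Pi_ix_i(1-\Pi_i)\Big(\sum_ja_{ij}x_j\Big)
+\sum_j\Big(\sum_ia_{ij}x_i\Pi_i\Big)x_j\Pi_j,
\]
and therefore
\begin{equation}\label{e:h2}
\Big\|\sum_{i\neq j}a_{ij}x_ix_j\Big\|_\infty
\leq3K^2\Big(\sum_{i\neq j}|a_{ij}|^2\Big)^{1/2}.
\end{equation}
Now fix a density $\zeta$, and put
\[
c_j=\varphi(\zeta x_j),\qquad x_j'=x_j-c_j,\qquad
C_{ij}=\varphi(\zeta x_ix_j')=\varphi(\zeta x_ix_j)-c_ic_j.
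\]
By duality, \eqref{e:h1} applied to $x_j$ and to $x_j^2-1$, together with
\eqref{e:h2}, gives
\[
\sum_jc_j^2\leq4K^2,\qquad\sum_j|\varphi(\zeta x_j^2)-1|^2\leq4K^4,\qquad
\sum_{i\neq j}|\varphi(\zeta x_ix_j)|^2\leq9K^4.
\]
In the Hilbert--Schmidt norm, we conclude that
\begin{equation}\label{e:HS}
\|C-{\rm Id}\|_{\rm HS}\leq4K^2+2K^2+3K^2=9K^2.
\end{equation}

\medskip

\noindent{\it The commutator.} Let $\Theta_j$ be the projection onto the closed
span of the words that do not end in $\A_j$, including the empty word. The analogue
of the right creation operator is $R_jy=(\Theta_jy)x_j'$. The vectors
$(\Theta_jy_j)x_j$ are mutually orthogonal, with norms $\|\Theta_jy_j\|_2$. Hence
\[
\Big\|\sum_jR_jy_j\Big\|_2\leq(1+2K)\Big(\sum_j\|y_j\|_2^2\Big)^{1/2},
\]
and we can take $\Lambda=3K$.

For $i\neq j$, left multiplication by $x_i$ preserves the span of the words
ending in $\A_j$. Being self--adjoint, it commutes with $\Theta_j$. Left
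multiplication by $x_j$ preserves $L^2(\A_j)$, and also the span of the words of
length at least two ending in $\A_j$. It therefore commutes with $\Theta_j$ on
$L^2(\A_j)^\perp$. On $L^2(\A_j)$, one has $\Theta_jy=\varphi(y)1$. Altogether,
\[
[x_i,R_j]y=\one_{\{i=j\}}\big(\varphi(y)x_j-\varphi(x_jy)\big)x_j'.
\]
By the Leibniz rule, $\langle[F,R_j]y,\zeta\rangle=\varphi(F_jy)$, where $F_j$ is
obtained from $F$ by replacing each monomial with the sum, over its
factorizations $Ux_jV$, of
\begin{equation}\label{e:rule}
\varphi(\zeta Ux_jx_j')\,V-\varphi(\zeta Ux_j')\,x_jV.
\end{equation}
By Lemma \ref{l:comm}, $(F_j)$ is a $3K$--family of slices of $F$ along $\zeta$.

\medskip

\noindent{\it The leading kernel.} Let $F$ have order at most $k\leq q$, with
leading kernel $f$. In the monomials $V$ and $x_jV$, consecutive indices are
still distinct. The second term of \eqref{e:rule} vanishes when $U=1$, because
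$\varphi(\zeta x_j')=0$. So $F_j$ is a chaotic sum of order at most $k-1$. Its
monomials of length $k-1$ all come from monomials of $F$ of length $k$, either
through the first term of \eqref{e:rule} with $U=1$, or through the second term
with $U=x_i$. Its leading kernel is thus
$\tilde f(j,\cdot)=e_j\cont{1}\tilde f$, where
\[
\tilde f(j,v)=C_{jj}f(j,v)-\one_{\{v_1=j\}}\sum_{i\neq j}C_{ij}f(i,v).
\]
When $k=1$, the last term is absent, here and in the next display. For the
counting measure, $m_i^f(j)\leq\m(f)$ for all $i$ and $j$. By Cauchy--Schwarz and
\eqref{e:HS},
\[
\|\tilde f-f\|_2^2\leq2\sum_j|C_{jj}-1|^2m_1^f(j)
+2\sum_j\sum_{i\neq j}|C_{ij}|^2m_2^f(j)\leq162K^4\,\m(f).
\]
For the counting measure one also has $\m(g)\leq k\|g\|_2^2$ for every kernel $g$
of order $k$. Consequently,
\[
\m(\tilde f)\leq2\m(f)+2\m(\tilde f-f)\leq(2+324\,kK^4)\,\m(f)
\leq326\,qK^4\,\m(f).
\]
Both conditions of Definition \ref{d:stable} hold.\qed

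\end{document}
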